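\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theor}{Theorem}
\renewcommand{\thetheor}{\Alph{theor}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conv}[thm]{Convention}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[The hyperbolicity threshold]{The hyperbolicity threshold for automorphisms of a free group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when a random product of Nielsen transvections of a free group of large rank $n$ is hyperbolic and when it is fully irreducible. With probability tending to $1$ as $n\to\infty$, the following holds for all $t$ at once. The product of the first $t$ transvections is hyperbolic if and only if every generator has been moved, and it is fully irreducible if and only if every generator has also served as a multiplier. For $t=n\log n+cn$ these properties have limiting probabilities $\exp(-e^{-c})$ and $\exp(-2e^{-c})$. We also show that $O(n\log n)$ transvections suffice for strict hyperbolicity and for producing hyperbolic free-by-free groups.
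\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $F=F(a_1,\dots,a_n)$, where $n\ge 3$, and let $X=\{a_1,\dots,a_n\}^{\pm1}$ be the set of \emph{letters}. For a letter $x=a_i^{\pm1}$ we write $\hat x$ for the \emph{generator} $a_i$. If $\hat x\ne\hat y$, the Nielsen transvection $\tau_{x,y}$ sends $x$ to $xy$ and fixes the generators other than $\hat x$. We call it a \emph{move}, and say that it \emph{moves} $\hat x$ and \emph{uses} $\hat y$. Choose $\tau_s=\tau_{x_s,y_s}$, for $s=1,2,\dots$, independently and uniformly among the $4n(n-1)$ moves, and put
\[
\phi_t=\tau_t\circ\dots\circ\tau_1 .
\]
This is the random walk that underlies the product replacement algorithm.

Denote by $||w||$ the cyclically reduced length of $w\in F$. For $\phi\in Out(F)$ put
\[
\lambda_0(\phi)=\inf_{w\ne1}\frac{\max\{||\phi(w)||,||\phi^{-1}(w)||\}}{||w||}.
\]
One calls $\phi$ \emph{strictly hyperbolic} if $\lambda_0(\phi)>1$, and \emph{hyperbolic} if it has a strictly hyperbolic power. By the work of Bestvina and Feighn~\cite{BF} and of Brinkmann~\cite{Br}, hyperbolicity is equivalent to the absence of nontrivial periodic conjugacy classes, and also to word-hyperbolicity of $F\rtimes_\phi\mathbb Z$. One calls $\phi$ \emph{fully irreducible} if no nontrivial proper free factor has a periodic conjugacy class.

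Kapovich~\cite{Ka} used the action of $Out(F)$ on the frequency space of $F$ to show that $\lambda_0(\phi)$ is rational and can be computed from a factorization of $\phi$ into Nielsen automorphisms. Such an algorithm tests one product at a time. It does not say which products are hyperbolic, or how long a typical product must be in order to be hyperbolic.

When $n$ is fixed and $t\to\infty$, much has been learned since. Rivin~\cite{Ri08,Ri10} proved that random walks on $Out(F)$ give fully irreducible hyperbolic elements with probability tending to $1$; see also Kowalski~\cite{Ko}. Geometric approaches to genericity were developed in~\cite{CM,Si,MT}, finer invariants of random automorphisms were studied in~\cite{KP,KMPT}, and Taylor and Tiozzo~\cite{TT} showed that random extensions of $F$ are hyperbolic. These results do not locate the time at which generic behavior begins. Rivin's homological method can be made effective in $n$, as we do in Section~\ref{sect:sieve}. However, it rests on equidistribution in the groups $SL_n(\mathbb F_p)$, which for counting reasons takes at least a constant times $n^2/\log n$ steps.

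There are two evident obstructions. A generator that has never been moved is fixed by $\phi_t$. If a generator has never been used, the other generators span an invariant free factor. Let $T_1$ be the first time by which every generator has been moved, and let $T_2$ be the first time by which every generator has been both moved and used. Our main result is that in large rank the walk never meets any other obstruction.

\begin{theor}\label{A}
With probability tending to $1$ as $n\to\infty$, the following hold simultaneously for all $t\ge0$:
\begin{enumerate}
\item $\phi_t$ is hyperbolic if and only if $t\ge T_1$;
\item $\phi_t$ is fully irreducible if and only if $t\ge T_2$.
\end{enumerate}
\end{theor}

Neither property is monotone, since later moves can undo earlier ones. Thus it is part of the theorem that neither property is ever lost again. We also obtain a description of the critical window.

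\begin{theor}\label{B}
Let $c\in\mathbb R$ and $t=\lfloor n\log n+cn\rfloor$. Then, as $n\to\infty$,
\begin{align*}
\Pr(F\rtimes_{\phi_t}\mathbb Z\text{ is word-hyperbolic})&\to\exp(-e^{-c}),\\
\Pr(\phi_t\text{ is fully irreducible})&\to\exp(-2e^{-c}).
\end{align*}
With probability tending to $1$, the periodic conjugacy classes of $\phi_t$ are exactly those that meet the free factor spanned by the unmoved generators. The rank of this factor converges in law to a Poisson variable of mean $e^{-c}$.
\end{theor}

The same method bounds the distortion of all conjugacy classes at once.

\begin{theor}\label{C}
For every $d\ge2$ there is $C>0$ with the following property. Let $Cn\log n\le t\le n^d$, and let $\psi_1,\dots,\psi_n$ be independent copies of $\phi_t$. With probability tending to $1$ as $n\to\infty$, any two distinct terms $\alpha,\beta$ of the list $\psi_1^{\pm1},\dots,\psi_n^{\pm1}$ satisfy
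\[
\max\{||\alpha(w)||,||\beta(w)||\}\ge \exp\Big(\frac{t}{Cn\log n}\Big)\,||w||\qquad\text{for all }w\in F.
\]
In this case every $\psi_i$ is strictly hyperbolic, the $\psi_i$ freely generate a free subgroup of $Out(F)$, and the corresponding extension of $F$ is word-hyperbolic.
\end{theor}

Near the threshold we use neither train tracks nor an action on a hyperbolic space. We follow the Stallings core graph~\cite{St} of a subgroup through the moves, during which its vertices are born and die. The birth and the death of a vertex together create or destroy four ends of edges. On the other hand, we show that away from a sparse set of moves, a vertex cannot be born and later die unless five ends of edges are created or destroyed at that vertex. Hence the core graph of a periodic subgroup has no births or deaths outside the sparse set. This forces it to carry either almost all generators or almost none. In both cases the small exceptional set of generators is then traced to one of the evident obstructions.

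The count of four against five is a combinatorial Gauss--Bonnet argument, in the spirit of small cancellation theory and of Wise's sectional curvature~\cite{Wi}. Theorem~\ref{A} is modelled on the hitting time theorems for random graphs~\cite{Bo}. Related thresholds for property (T) appear in~\cite{ALS,HKP}. For comparison, Peres, Tanaka and Zhai~\cite{PTZ} proved that product replacement on generating $n$-tuples of a fixed finite group mixes at time $\frac32n\log n$.

\section{Births and deaths in core graphs}\label{sect:core}

\begin{conv}
We consider finite connected graphs whose oriented edges are labelled by letters, with inverse edges carrying inverse letters. Let $D(v)$ be the set of labels of the edges \emph{ending} at a vertex $v$. Such a graph is a \emph{core graph} if, for every $v$, these labels are distinct and $|D(v)|\ge2$. Core graphs correspond to conjugacy classes of nontrivial finitely generated subgroups of $F$, see~\cite{St}. The core graph of $\langle w\rangle$ is a circle with $||w||$ vertices.
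\end{conv}

\begin{lem}\label{step}
Let $\Gamma$ be the core graph of $A$. The core graph of $\tau_{x,y}(A)$ is obtained by the following operations, in which $D$ refers to $\Gamma$.
\begin{enumerate}
\item For each $v$ with $x\in D(v)$ and $y\notin D(v)$, add a new vertex and a $y$-edge from it to $v$. We call this a \emph{birth}.
\item For each $x$-edge, with terminus $v$, detach its end from $v$ and reattach it at the origin $v'$ of the $y$-edge ending at $v$.
\item Delete each $v$ with $D(v)=\{x,y\}$, together with the $y$-edge ending at $v$. We call this a \emph{death}.
\end{enumerate}
\end{lem}

\begin{proof}
Operation (2) slides the $x$-edges along $y$-edges, so that an old $x$-edge corresponds to a path labelled $xy$. A vertex deleted in (3) is not the origin of a $y$-edge, so it has degree one after (2). Thus the resulting graph is connected and represents $\tau_{x,y}(A)$. The labels at each vertex remain distinct because $v\mapsto v'$ is injective.

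A new vertex has the labels $x,y^{-1}$. At a surviving old vertex $v$, consider the map on $D(v)$ that sends $x$ to $y$, sends $y^{-1}$ to $x$ if the corresponding edge was deleted, and fixes all other letters. Its values are labels at $v$ in the new graph. It can identify only $x$ with $y$, so it takes at least two values.
\end{proof}

Now let $(\tau_s)_{s\in\mathbb Z}$ be any sequence of moves, and let $A_s=\tau_s(A_{s-1})$ be nontrivial finitely generated subgroups with core graphs $\Gamma_s$. We say that \emph{step} $s$ leads from \emph{time} $s-1$ to time $s$. Identify $\Gamma_s$ with the graph obtained from $\Gamma_{s-1}$ by Lemma~\ref{step}. We can then follow vertices and edges in time, and we write $D_s(v)$ for the labels at $v$ at time $s$. A vertex is \emph{mortal} if it is born at some step and dies at a later one.

\begin{defn}[Germs, corners and leaks]
A \emph{germ} at $v$ consists of a letter $z$ and a maximal interval of times during which $z\in D_s(v)$ and no step with $x_s=z$ takes place. If these times are $r,\dots,r'-1$, then $r$ is the \emph{first step} and $r'$ is the \emph{last step} of the germ. The \emph{generator} of the germ is $\hat z$.

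Each $x_s$-edge that is slid from $v$ to $v'$ at step $s$ defines two \emph{corners} at that step. The corner at $v$ joins the $x_s$-germ whose last step is $s$ to the $y_s$-germ of the edge along which we slide. The corner at $v'$ joins the $x_s$-germ whose first step is $s$ to the $y_s^{-1}$-germ of that same edge. In both cases the $x_s$-germ is the \emph{tail} of the corner and the other germ is its \emph{head}.

A \emph{leak} is a pair consisting of a germ and its first or last step, such that the germ is the head of a corner at that step.
\end{defn}

\begin{lem}\label{germs}
The following hold:
\begin{enumerate}
\item A germ at a mortal vertex belongs to at most one corner at each step. It belongs to a corner at its first step and to a corner at its last step.
\item The number of leaks at a step is twice the total number of births and deaths at that step.
\end{enumerate}
\end{lem}

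\begin{proof}
At most one $x_s$-edge leaves a given vertex at step $s$, and at most one arrives. This gives the first assertion. By Lemma~\ref{step}, a germ can begin or end at step $s$ in only two ways. Either its letter is $x_s$, and it is the tail of a corner, or it is one of the two ends of a $y_s$-edge that is added or deleted, and it is the head of a corner. The remaining assertions follow.
\end{proof}

The germs and corners at a mortal vertex $v$ are therefore the vertices and edges of a finite graph with all degrees at least two. We call it the \emph{link} of $v$.

\section{The graph of moves}\label{sect:graph}

\begin{conv}\label{const}
Fix an integer $d\ge6$, and assume that $n$ is large in terms of $d$. Put
\begin{gather*}
K=10d,\qquad P=2K+5,\qquad M=4P,\qquad R=10KM,\\
L=\lceil10dn\log n\rceil,\qquad t_0=\lceil n\log n-\tfrac12n\log\log n\rceil .
\end{gather*}
An event has \emph{overwhelming probability} if its complement has probability $O(n^{-k})$ for every $k$.

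Let $t_0\le t\le n^d$. When studying $\phi_t$ we discard the later moves and extend $\tau_1,\dots,\tau_t$ to a $t$-periodic sequence indexed by $\mathbb Z$. Put $q=1$ if $t\le n\log^3n$, and $q=\lfloor t/(n\log^2n)\rfloor$ otherwise. Divide $\{1,\dots,t\}$ into $q$ intervals whose lengths differ by at most one. These intervals and their translates by multiples of $t$ are the \emph{blocks}. Each block has at least $0.9\,n\log n$ steps. If $q>1$, then $q>2R+1$ and each block has more than $L$ steps.

A \emph{window} is a block if $q=1$, and a union of $2R+1$ consecutive blocks if $q>1$. A window has at most $\min\{t,n\log^3n\}$ steps, so its moves are independent. If $q=1$, a generator is called \emph{slow} when one of its two letters equals $x_s$ for at most one $s\in\{1,\dots,t\}$. If $q>1$, no generator is called slow.
\end{conv}

\begin{defn}
Let $J$ be a window. The multigraph $G_J$ has the generators as vertices, an edge joining $\hat x_s$ to $\hat y_s$ for each $s\in J$, and a loop at each slow generator.

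A \emph{trajectory} starts with any letter just before any step of $J$ and runs to the end of $J$. At step $s$ it jumps to $y_s$ if its current letter is $x_s$, and otherwise it stays where it is. A \emph{hop} from a generator $g$ leads either to a neighbor of $g$ in $G_J$, or to $\hat z$ for a letter $z$ on a trajectory starting at $g^{\pm1}$. Let $H_J(g)$ be the subgraph of $G_J$ induced on the generators reachable from $g$ in at most $R$ hops.
\end{defn}

The number of steps of $J$ involving a given generator is binomial with mean at most $2\log^3n$. So is the number of jumps of a trajectory with a given start. Hence, with overwhelming probability,
\begin{equation}\label{degrees}
\text{all these numbers are at most $\log^4n$, in every window.}
\end{equation}
We write $b_1$ for the first Betti number of a graph. Loops and pairs of parallel edges count as cycles.

\begin{lem}\label{sparse}
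With probability $1-O(n^{-2d-1})$ the following hold:
\begin{enumerate}
\item $b_1(H_J(g))\le K$ for every window $J$ and generator $g$.
\item For every $J$, the graph $H_J(g)$ contains a cycle for at most $n^{0.8}$ generators $g$.
\item If $t\ge L$, then every letter occurs as $x_s$ in every interval of $L$ steps.
\end{enumerate}
\end{lem}

\begin{proof}
Statement (3) fails with probability at most $2nte^{-L/2n}\le2n^{1-4d}$.

Fix $J$ and $r$ distinct generators $g_1,\dots,g_r$, where $r$ is a constant. To \emph{examine} a generator means to reveal all moves of $J$ that involve it. We can examine the vertices of $\bigcup_iH_J(g_i)$ one at a time, choosing each from what has been revealed so far. Indeed, a trajectory can be followed by examining its successive generators. Every examined generator is some $g_i$ or a neighbor of one examined earlier. We abort if a generator is involved in more than $\log^4n$ steps, or if more than $r\log^{9R}n$ examinations are needed. A nonconstant trajectory is determined by its first jump, so under \eqref{degrees} we do not abort.

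Given what has been revealed, the remaining moves are independent and uniform among the moves involving no examined generator. When examining $g$, first reveal which of the remaining $x_s$ and $y_s$ equal $g$ and which equal $g^{-1}$. This decides whether $g$ is slow. If $q=1$, at least $t_0-n$ steps remain, so $g$ is slow with conditional probability at most
\[
2(1+t/n)e^{-(t_0-n-1)/2n}\le n^{-0.45}.
\]
Then reveal the other endpoints of the new edges at $g$, one by one. Each is uniform among the unexamined generators other than $g$. With conditional probability at most $n^{-0.45}$ it has been seen before, either as some $g_i$ or as an endpoint.

Call a slow examined generator or a previously seen endpoint an \emph{accident}. There are $(\log n)^{O(1)}$ opportunities for an accident. Thus, for each constant $k$, the probability of at least $k$ accidents is at most $n^{-k/3}$. In the revealed graph, including the loops at examined generators,
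\[
\#\text{edges}-\#\text{vertices}=\#\text{accidents}-r.
\]

Take $r=1$. The revealed graph is connected, so $b_1(H_J(g_1))$ is at most the number of accidents. There are at most $n^{d+1}$ pairs $(J,g_1)$ modulo $t$, and $n^{d+1-K/3}\le n^{-2d-1}$. This proves (1).

Now take $r=30d$. If every $H_J(g_i)$ contains a cycle, so does every component of the revealed graph, and there are at least $r$ accidents. The number $Z$ of generators $g$ for which $H_J(g)$ contains a cycle therefore satisfies $\mathbb E\binom Zr=O(n^{2r/3})$. By Markov's inequality, $\Pr(Z>n^{0.8})=O(n^{-2r/15})=O(n^{-4d})$. Summing over $J$ proves (2).
\end{proof}

We next collect the short cycles of all the windows into one subgraph.

\begin{defn}[The singular subgraph]
The \emph{graph of moves} $\mathcal G$ has a vertex $(g,I)$ for each generator $g$ and each block $I$ modulo $t$. Each step $s\in I$, taken modulo $t$, gives an edge from $(\hat x_s,I)$ to $(\hat y_s,I)$, called its \emph{rung}. If $q>1$, a \emph{vertical} edge joins $(g,I)$ to $(g,I')$ whenever $I,I'$ are consecutive. If $q=1$, there is a loop at each slow generator.

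An \emph{ear} of a subgraph is an embedded path meeting the subgraph exactly in its two endpoints, or an embedded cycle meeting it in at most one vertex. In both cases we require the length to be at most $M$. Start with the union of the loops, and add ears in some fixed order for as long as possible. The result is the \emph{singular subgraph} $B$. A step is \emph{singular} if its rung lies in $B$.
\end{defn}

\begin{lem}\label{singular}
Suppose the conclusions of Lemma~\ref{sparse} hold. Then every component of $B$ contains a cycle and has at most $2KM$ edges. For each block $I$, at most $n^{0.8}$ generators $g$ satisfy $(g,I)\in B$.
\end{lem}

\begin{proof}
Consider a connected subgraph of $\mathcal G$ that has at most $R$ edges and contains $(g,I)$. Let $J$ be the window centered at $I$. Forgetting the blocks maps this subgraph into $H_J(g)$. The map contracts a forest of vertical edges and then identifies some vertices, so it does not decrease $b_1$. Hence the subgraph has $b_1\le K$.

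We claim that throughout the construction each component satisfies $1\le b_1\le K$ and has at most $(2b_1-1)M$ edges. An ear either forms a new cycle, raises $b_1$ of one component by one, or joins two components. Each of these operations preserves the bound on the number of edges in terms of $b_1$. The resulting component has at most $4KM\le R$ edges, so it again has $b_1\le K$. This proves the claim.

Finally, if $(g,I)\in B$, then $H_J(g)$ contains a cycle, and Lemma~\ref{sparse}(2) applies.
\end{proof}

\section{Counting the leaks}\label{sect:leaks}

In this section we assume the conclusions of Lemma~\ref{sparse}, and $(\Gamma_s)$ is the sequence of core graphs of an arbitrary nontrivial finitely generated subgroup. The next proposition is the main step of the paper.

\begin{prop}\label{five}
If a mortal vertex $v$ has a corner at a nonsingular step, then at least five leaks at $v$ occur at nonsingular steps.
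\end{prop}

\begin{proof}
The \emph{footprint} of a germ with generator $g$ consists of the vertices $(g,I)$ such that $I$ meets the closed interval from its first step to its last step. Call a germ \emph{clean} if its footprint misses $B$. If $q>1$, Lemma~\ref{sparse}(3) shows that a footprint is a single vertex or the pair of endpoints of a vertical edge. If $q=1$, the generator of a clean germ is not slow. In either case the first and last steps of a clean germ differ by less than $t$. Thus the corners at a clean germ have distinct rungs, and none of these rungs lies in $B$.

Choose a corner of $v$ at a nonsingular step $s^*$, with $s^*$ as large as possible. Let $J$ be the window centered at the block of $s^*$.

\smallskip\noindent{\bf Step 1. A path of clean germs.}
Extend the chosen corner to a path without backtracking in the link of $v$. Let its germs be $\dots,e_{-2},e_{-1},e_1,e_2,\dots$, where the chosen corner joins $e_{-1}$ to $e_1$. Suppose that $e_{-i}$ and $e_j$ are not clean for some $1\le i,j\le P$, and take $i,j$ minimal.

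The rungs of the corners between $e_{-i}$ and $e_j$, joined where necessary by vertical edges in the footprints, form a path in $\mathcal G$. If an endpoint of this path is not in $B$, extend the path to $B$ by one vertical edge. We obtain a path without backtracking, of length less than $4P=M$. Its endpoints lie in $B$, its interior vertices do not, and it contains the nonsingular rung of $s^*$. It therefore contains an ear of $B$, which is impossible.

By symmetry we may thus assume that $e_1,\dots,e_P$ are clean. The corresponding path in $\mathcal G$ misses $B$. It is embedded, since otherwise it would contain an ear. So the $P-1$ corners between these germs give distinct edges of $H_J(g)$, where $g$ is the generator of $e_1$. These edges form a connected graph on the set $W_0$ of generators of $e_1,\dots,e_P$. Lemma~\ref{sparse}(1) gives
\[
|W_0|\ge P-K.
\]

\smallskip\noindent{\bf Step 2. Following the germs forward.}
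We enlarge $W_0$ to a set $W$ of generators, each represented by one germ at $v$. Represent each element of $W_0$ by one of the $e_i$. A \emph{slot} is a clean representative together with its last step, or a representative of an element of $W_0$ together with its first step. All slots are at nonsingular steps.

If a slot is not a leak, its germ is the tail of a corner at that step. In this case we select the edge of $G_J$ given by the step. If the generator of the head of the corner is not yet in $W$, we add it, with that head as its representative. We continue until all slots have been treated. Finally, for each representative that is not clean, we choose a component of $B$ meeting its footprint. Let $H_0$ be the union of the images of these components in $G_J$. Let $H$ be the union of $H_0$, the set $W$ and the selected edges.

We check that this construction stays within $J$ and that $H\subseteq H_J(g)$. Each representative outside $W_0$ is reached from some $e_i$ by crossing one corner and then repeatedly passing from tail to head at a last step. Along this second part the letters follow the rule that defines a trajectory. All the steps involved are nonsingular, so they are at most $s^*$. They lie at most $P$ blocks before the block of $s^*$, since a clean germ meets at most two consecutive blocks. If $q>1$, the second part is therefore a single hop in $J$. If $q=1$, it splits into at most $P+1$ hops, one for each period. The chosen components have at most $2KM$ edges each, and $2P+2+2KM\le R$. This proves the assertion.

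\smallskip\noindent{\bf Step 3. The count.}
The step of a slot that is not a leak moves the generator of its germ. Also, the two slots of one germ are incongruent modulo $t$. Hence distinct slots select distinct edges. These edges are nonsingular, so they are not in $H_0$.

Let $k$ be the number of clean representatives, and let $l$ be the number of slots that are leaks. We have selected $k+|W_0|-l$ edges. At most $k$ vertices of $H$ lie outside $H_0$. Every component of $H_0$ contains a cycle, so $H_0$ has at least as many edges as vertices. Therefore
\[
K\ge b_1(H)\ge\#\text{edges}(H)-\#\text{vertices}(H)\ge|W_0|-l\ge P-K-l.
\]
Thus $l\ge P-2K=5$.
\end{proof}

For $r<r'$, let $\Delta(r,r')$ be the total number of births and deaths at nonsingular steps in $(r,r']$. Let $V_s$ be the number of vertices of $\Gamma_s$.

\begin{cor}\label{iso}
For all $r<r'$ we have $\Delta(r,r')\le5(V_r+V_{r'})$. If the conjugacy class of $A_0$ is $\phi_t$-periodic, then there are no births or deaths at nonsingular steps.
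\end{cor}

\begin{proof}
Put $\Delta=\Delta(r,r')$. Let $k$ be the number of vertices that are born and die in $(r,r']$ and have a corner at a nonsingular step. Proposition~\ref{five} and Lemma~\ref{germs}(2) give $5k\le2\Delta$. Each event counted by $\Delta$ is the birth or death of one of these $k$ vertices, the death of a vertex of $\Gamma_r$, or the birth of a vertex of $\Gamma_{r'}$. Hence
\[
\Delta\le2k+V_r+V_{r'}\le\tfrac45\Delta+V_r+V_{r'}.
\]
If $\phi_t^m$ preserves the conjugacy class of $A_0$, then $j\Delta(0,mt)=\Delta(0,jmt)\le10V_0$ for all $j\ge1$. So $\Delta(0,mt)=0$, and periodicity gives the second statement.
\end{proof}

\section{Large and small sets of generators}\label{sect:sets}

The first two lemmas of this section say that the moves of a block tie almost all generators together. We keep Convention~\ref{const}.

\begin{lem}\label{strong}
With overwhelming probability, for every block $I$ and every set $Q$ of at most $n^{0.8}$ generators, there is a set $Y$ of at least $n-3n^{0.9}$ generators that is disjoint from $Q$ and on which the arrows $\hat x_s\to\hat y_s$, $s\in I$, induce a strongly connected digraph.
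\end{lem}

\begin{proof}
Consider partitions of the generators into sets $Q,Z,Z'$ with $|Q|\le n^{0.8}$ and $n^{0.9}\le k=|Z|\le|Z'|$. For each $k$ there are at most
\[
n^{n^{0.8}+1}(en/k)^k\le e^{0.2k\log n}
\]
of them. The probability that there is no arrow from $Z$ to $Z'$, or none from $Z'$ to $Z$, is at most $2e^{-|I|k|Z'|/n^2}\le e^{-0.4k\log n}$. So with overwhelming probability arrows in both directions always exist.

Given $Q$, order the strong components of the digraph on its complement so that no arrow goes backwards. Take the shortest initial segment containing at least $n^{0.9}$ generators. Fewer than $n^{0.9}$ generators come after it, so its last component is the required set $Y$.
\end{proof}

The \emph{times of a block} $I=\{r+1,\dots,r'\}$ are $r,\dots,r'$. For a set $Y$ of generators, consider the equivalence relation on $Y^{\pm1}\times\{r,\dots,r'\}$ generated by the following rules, for $s\in I$:
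\begin{equation}\label{relation}
\begin{aligned}
&(z,s-1)\sim(z,s)&&\text{if }z\ne x_s,\\
&(x_s,s-1)\sim(y_s,s-1),\quad(x_s,s)\sim(y_s^{-1},s)&&\text{if }\hat x_s,\hat y_s\in Y.
\end{aligned}
\end{equation}

\begin{lem}\label{class}
With overwhelming probability, for every block $I$ and every $Y$ with $|Y|\ge n-3n^{0.9}$, there is one equivalence class that contains, at each time of $I$, all but at most $n^{0.97}$ letters of $Y^{\pm1}$.
\end{lem}

\begin{proof}
Color the equivalence classes with two colors. Let $\mu_s$ be the number of letters having the less frequent color at time $s$, so that $|\mu_s-\mu_{s-1}|\le1$. We first show that, with overwhelming probability, $\mu_s<n^{0.97}$ for every $Y$, every coloring and every $s$.

Let $k=\mu_\sigma$ be the minimum of $\mu$. We reconstruct the coloring from time $\sigma$ by revealing the later moves in order, and then the earlier moves in reverse order. If $\hat x_s\notin Y$, no color changes. If $\hat x_s\in Y$ and $\hat y_s\notin Y$, we read the unknown color of $x_s$ from a given string of bits. Under \eqref{degrees}, at most $3n^{0.9}\log^4n$ bits are needed; we use strings of this length, followed by zeros. If $\hat x_s,\hat y_s\in Y$, one of the two relations in the second line of \eqref{relation} determines the unknown color. The other is a \emph{test} that two known colors agree.

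The reconstruction depends on $Y$, on $\sigma$, on the colors at time $\sigma$ and on the bits. For given $k$, the number of choices of these data is at most
\begin{equation}\label{data}
\exp\big(k\log(2en/k)+n^{0.91}\big),
\end{equation}
where the first summand is read as $0$ if $k=0$.

Fix the data. If the current minority has size $\mu\le|Y|$, the next move fails a test with conditional probability at least
\[
\frac{2\mu(2|Y|-\mu-1)}{4n(n-1)}\ge\frac{\mu}{3n}.
\]
Let $\Sigma$ be the running sum of these values of $\mu$. Since $(1-u)e^u\le1$, the product of $e^{\Sigma/3n}$ with the indicator that all tests so far have been passed is a supermartingale. So the probability of passing all tests and ending with $\Sigma\ge\Theta$ is at most $e^{-\Theta/3n}$.

A coloring with minimum $k$ for which $\mu$ reaches $n^{0.97}$ has $\Sigma\ge k|I|$. It also has $\Sigma\ge n^{1.94}/5$, because $\mu$ changes by at most one per step. If $k\ge n^{0.92}$, then \eqref{data} is at most $e^{0.1k\log n}$, while $k|I|/3n\ge0.3k\log n$. If $k<n^{0.92}$, then \eqref{data} is at most $\exp(n^{0.93})$, while $\Sigma/3n\ge n^{0.94}/15$. A union bound proves the claim.

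At the first time of $I$, some class contains more than $2|Y|-n^{0.97}$ letters. Otherwise a union of classes would contain between $n^{0.97}$ and $2|Y|-n^{0.97}$ letters, contrary to the claim. Give this class one color and all other classes the other color. The minority is always smaller than $n^{0.97}$ and at most one letter changes color per step, so this class stays in the majority.
\end{proof}

\begin{defn}
The sequence $\tau_1,\dots,\tau_t$ is \emph{regular} if it satisfies the conclusions of Lemmas~\ref{sparse}, \ref{strong} and~\ref{class}. For each $t\in[t_0,n^d]$ this happens with probability at least $1-n^{-2d}$.
\end{defn}

The generators that escape these two lemmas will be handled by means of the following notion.

\begin{defn}[Small periodic families]
Let $(g_s,h_s)$, $1\le s\le t$, be pairs of distinct generators. A \emph{small periodic family} for these pairs is a sequence $U_0,\dots,U_t=U_0$ of nonempty sets, each consisting of at most $n^{0.98}$ generators, such that for every $s$:
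\begin{enumerate}
\item if $g_s\notin U_{s-1}$, then $U_s=U_{s-1}$;
\item if $g_s\in U_{s-1}$, then $U_s\setminus\{h_s\}=U_{s-1}\setminus\{h_s\}$ and $h_s\in U_{s-1}\cup U_s$.
\end{enumerate}
The family is \emph{active} if case (2) occurs. An inactive family is thus a constant set containing none of the $g_s$.
\end{defn}

\begin{lem}\label{small}
Let $(g_s,h_s)$, $s\ge1$, be independent uniform pairs of distinct generators. Let $\mathcal E_t$ be the event that the first $t$ pairs have an active small periodic family. Then $\Pr(\bigcup_{t\ge t_0}\mathcal E_t)\to0$ as $n\to\infty$.
\end{lem}

\begin{proof}
Consider an active family, and let $k=\min_s|U_s|$. There is a step $\sigma$ with
\[
|U_\sigma|=k,\qquad|U_{\sigma-1}|\le k+1,\qquad g_\sigma,h_\sigma\in U_{\sigma-1}.
\]
If the family is not constant, take a step at which the size drops to $k$. If it is constant, take any step of type (2).

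Fix $k$, $\sigma$ and $U_\sigma$, and reveal the other $t-1$ pairs in cyclic order. We count the sequences of sets that start at $U_\sigma$, obey rules (1) and (2), and have sizes in $[k,n^{0.98}]$. Put $z=\log^2n$ and $\epsilon=2/z$, and give a sequence ending at $U$ the weight $z^{k-|U|}$. From a set of size $j$, one step multiplies the expected total weight by
\[
1-\frac jn+\frac{j(n-j)}{n(n-1)}\cdot\frac1z+\frac{j(j-1)}{n(n-1)}(1+z)\le1-(1-\epsilon)\frac jn\le e^{-(1-\epsilon)k/n}.
\]
A sequence ending at a set of size at most $k+1$ has weight at least $1/z$. The remaining pair lies in such a set with probability at most $4k^2/n^2$. With $u_t=ne^{-(1-\epsilon)(t-1)/n}$ we obtain
\[
\Pr(\mathcal E_t)\le\frac{4zt}{n^2}\sum_{k\ge1}\frac{k^2u_t^k}{k!}=\frac{4zt}{n^2}\,u_t(1+u_t)e^{u_t}.
\]
For $t\ge t_0$ we have $u_t\le2\sqrt{\log n}\,e^{-(t-t_0)/2n}$. Hence $\sum_{t\ge t_0}\Pr(\mathcal E_t)\le n^{o(1)}$.

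To improve this bound we use that the events persist. Put $m=\lfloor n^{0.02}/2\rfloor$. At the first $t\ge t_0$ for which $\mathcal E_t$ holds, choose an active family using only the first $t$ pairs. With conditional probability at least $1/2$, none of $g_{t+1},\dots,g_{t+m}$ lies in $U_t$. The family then extends by constant sets, and $\mathcal E_{t+1},\dots,\mathcal E_{t+m}$ all hold. Therefore
\[
\Pr\Big(\bigcup_{t\ge t_0}\mathcal E_t\Big)\le\frac2m\sum_{t\ge t_0}\Pr(\mathcal E_t)\le n^{-0.02+o(1)}.\qedhere
\]
\end{proof}

\section{Long products}\label{sect:sieve}

For $t\ge n^6$ we can use the sieve of Rivin~\cite{Ri08,Ri10} and Kowalski~\cite{Ko}. We give the argument because we need its dependence on $n$. Let $\Phi_t\in SL_n(\mathbb Z)$ be the action of $\phi_t$ on $H_1(F;\mathbb Z)$. It is a product of $t$ independent uniform elements of the set $\mathcal S$ of elementary matrices with off-diagonal entry $\pm1$.

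We use the following theorem of Kassabov~\cite{Kas}. In a unitary representation of $SL_n(\mathbb Z)$ without nonzero invariant vectors, every unit vector is displaced by at least $(42\sqrt n+860)^{-1}$ by some element of $\mathcal S$.

\begin{prop}\label{long}
With probability tending to $1$ as $n\to\infty$, the automorphism $\phi_t$ is fully irreducible and hyperbolic for all $t\ge n^6$.
\end{prop}

\begin{proof}
In a representation as above, let $\mathcal M$ be the average of the elements of $\mathcal S$. For a unit vector $v$, the number $1\mp\langle\mathcal Mv,v\rangle$ is half the average of $\|gv\mp v\|^2$ over $g\in\mathcal S$. The commutator relation among elementary matrices has length five, so $\|gv+v\|\ge2/5$ for some $g\in\mathcal S$. Together with Kassabov's theorem this gives $\|\mathcal M\|\le e^{-c/n^3}$ for an absolute constant $c>0$.

Put $N=\exp(ct/2n^5)$. For every modulus $k\le N^2$, the probability that $\Phi_t$ reduces into a given subset of $SL_n(\mathbb Z/k)$ differs from the density of that subset by at most
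\begin{equation}\label{equi}
|SL_n(\mathbb Z/k)|^{1/2}e^{-ct/n^3}\le N^{n^2}e^{-ct/n^3}\le1/N.
\end{equation}

Consider monic polynomials over $\mathbb F_p$ of degree $n$ with constant term $(-1)^n$. We use two types: the irreducible ones, and those with an irreducible factor of degree $n-1$. For large $n$ there are at least $p^{n-1}/2n$ of each type. For the first type, count the elements of norm one in $\mathbb F_{p^n}$ that lie in no proper subfield. For the second, choose the factor of degree $n-1$ freely. The matrices with a given squarefree characteristic polynomial form a conjugacy class of $GL_n(\mathbb F_p)$ with centralizer of order less than $p^n$. So each type has density at least $(p-1)/2np\ge1/4n$ in $SL_n(\mathbb F_p)$.

Fix a type and let $\rho_p$ be its density. Let $\chi_p$ be the indicator that $\Phi_t$ has this type modulo $p$. By \eqref{equi} and the Chinese remainder theorem,
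\[
\mathbb E\Big(\sum_{p\le N}(\chi_p-\rho_p)\Big)^2\le\pi(N)+3\pi(N)^2/N,
\]
where $\pi(N)\ge\sqrt N$ is the number of primes up to $N$. The probability that all $\chi_p$ vanish is therefore at most $64n^2/\sqrt N$. The sum of these bounds over $t\ge n^6$ is $O(n^7e^{-cn/4})$. We may thus assume that both types occur for every $t\ge n^6$.

The Galois group of the characteristic polynomial of $\Phi_t$ then contains an $n$-cycle and an $(n-1)$-cycle, so it is doubly transitive. Suppose that two roots had the same $m$-th power. Then all roots would have the same $m$-th power, and they would be roots of unity since $\det\Phi_t=1$. The Galois group would be abelian, which is impossible. Hence every positive power of $\Phi_t$ has irreducible characteristic polynomial, and $\phi_t$ is fully irreducible.

Suppose that $\phi_t^m$ fixes a nontrivial conjugacy class. By~\cite[Theorem~4.1]{BH}, a fully irreducible outer automorphism with this property is induced by a homeomorphism of a compact surface with one boundary component. If the surface is nonorientable, its boundary is a nonzero rational homology class fixed by $\Phi_t^{2m}$, contrary to irreducibility. If it is orientable, $\Phi_t^{2m}$ is symplectic, so two distinct eigenvalues of it have product $1$. By double transitivity this holds for any two, which is impossible for $n\ge3$ distinct eigenvalues. Thus $\phi_t$ is hyperbolic.
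\end{proof}

\section{Periodic subgroups and distortion}\label{sect:proofs}

We now put the pieces together. The first statement is deterministic.

\begin{prop}\label{periodic}
Let $\tau_1,\dots,\tau_t$ be regular, and let $A\ne1$ be a finitely generated subgroup whose conjugacy class is $\phi_t$-periodic. Then one of the following holds:
\begin{enumerate}
\item The pairs $(\hat x_s,\hat y_s)$ have a small periodic family $(U_s)$ such that $A$ is conjugate into $\langle U_0\rangle$.
\item The subgroup $A$ is not cyclic. Moreover, either $H_1(A;\mathbb Q)\to H_1(F;\mathbb Q)$ is onto, or the pairs $(\hat y_s,\hat x_s)$ have a small periodic family.
\end{enumerate}
\end{prop}

\begin{proof}
Put $A_0=A$. Let $S_s(z)$ be the set of vertices $v$ of $\Gamma_s$ with $z\in D_s(v)$. Its size is the number $N_s(\hat z)$ of $\hat z$-edges of $\Gamma_s$. For each block $I$, apply Lemma~\ref{strong} to $Q=\{g:(g,I)\in B\}$, as Lemma~\ref{singular} permits. We get a set $Y_I$, which we choose to depend only on $I$ modulo $t$.

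A step of $I$ that involves a generator in $Y_I$ is nonsingular. By Corollary~\ref{iso} it has no births or deaths. Hence $N_s(g)$ is constant over the times of $I$ for each $g\in Y_I$. If $s\in I$ and $\hat x_s,\hat y_s\in Y_I$, the absence of births and deaths gives
\begin{equation}\label{incl}
S_{s-1}(x_s)\subseteq S_{s-1}(y_s),\qquad S_s(x_s)\subseteq S_s(y_s^{-1}).
\end{equation}
In particular $N_s(\hat x_s)\le N_s(\hat y_s)$. By strong connectivity, $N_s(g)$ has the same value $N$ for all $g\in Y_I$. Consecutive blocks share a time and their sets $Y_I$ intersect, so $N$ is the same for all blocks in $\mathbb Z$.

\smallskip\noindent{\bf Case 1.} Suppose that $N=0$. Put
\[
U_s=\{g:N_{s+jt}(g)>0\text{ for some }j\in\mathbb Z\}.
\]
These sets are nonempty and $t$-periodic. At the times of $I$ they miss $Y_I$, so $|U_s|\le3n^{0.9}$. By Lemma~\ref{step}, step $s$ can change only the number of $\hat y_s$-edges. It changes nothing if there is no $\hat x_s$-edge. If there is an $\hat x_s$-edge, then there is a $\hat y_s$-edge before or after the step. These rules are preserved on taking the union over $j$, so (1) holds.

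\smallskip\noindent{\bf Case 2.} Suppose that $N>0$. The inclusions \eqref{incl} are equalities, since both sides have $N$ elements. Also $S_s(z)=S_{s-1}(z)$ for $s\in I$ and $z\in Y_I^{\pm1}\setminus\{x_s\}$. So the set $S_s(z)$ is constant on the equivalence classes defined by \eqref{relation}.

Let $S$ be its value on the class given by Lemma~\ref{class}. At a time $s$ of $I$, call $g\in Y_I$ \emph{typical} if both $(g,s)$ and $(g^{-1},s)$ lie in this class. All but at most $n^{0.98}$ generators are typical, and the definition is invariant under translation by $t$. If $g$ is typical, the $g$-edges of $\Gamma_s$ permute the nonempty finite set $S$. Thus $\Gamma_s$ is not a circle, and a positive power of each typical generator is conjugate into $A_s$.

Let $E_s$ be the image of $H_1(A_s;\mathbb Q)$ in $H_1(F;\mathbb Q)$. Assume that $E_0$ is a proper subspace, so that every $E_s$ is proper. Put
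\[
U_s=\{g:[g]\notin E_{s+jt}\text{ for some }j\in\mathbb Z\}.
\]
These sets are nonempty and $t$-periodic, and they contain no typical generator. For $g\ne\hat x_s$ we have $[g]\in E_{s-1}$ if and only if $[g]\in E_s$. Also
\[
[x_s]\in E_{s-1}\iff[x_s]+[y_s]\in E_s.
\]
If $[y_s]\in E_{s-1}$, it follows that $E_{s-1}$ and $E_s$ contain the same generators. If $[y_s]\notin E_{s-1}$, then $[x_s]$ cannot lie in both subspaces. Taking the union over $j$ shows that $(U_s)$ is a small periodic family for the pairs $(\hat y_s,\hat x_s)$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{A} and~\ref{B}]
We begin with the usual coupon collector calculation. Let $t=\lfloor n\log n+cn\rfloor$. The probability that $i$ given generators are unmoved and $j$ given generators are unused is
\[
\Big(1-\frac{i+j}n+O(n^{-2})\Big)^t=(1+o(1))\Big(\frac{e^{-c}}n\Big)^{i+j}.
\]
By the method of moments, the numbers of unmoved and of unused generators converge to independent Poisson variables of mean $e^{-c}$. Hence
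\begin{equation}\label{coupon}
\Pr(T_1\le t)\to\exp(-e^{-c}),\qquad\Pr(T_2\le t)\to\exp(-2e^{-c}).
\end{equation}

Take $d=6$. With probability tending to $1$, all of the following hold:
\begin{itemize}
\item $t_0\le T_1\le T_2\le n^6$, by \eqref{coupon};
\item $\tau_1,\dots,\tau_t$ is regular for every $t\in[t_0,n^6]$, by a union bound;
\item for no $t\ge t_0$ is there an active small periodic family for the pairs $(\hat x_s,\hat y_s)$ or for the pairs $(\hat y_s,\hat x_s)$, by Lemma~\ref{small};
\item the conclusion of Proposition~\ref{long} holds.
\end{itemize}

Assume these statements, and let $t_0\le t\le n^6$. If $w\ne1$ has a periodic conjugacy class, then $A=\langle w\rangle$ satisfies alternative (1) of Proposition~\ref{periodic}. The family is inactive, so $w$ is conjugate into the subgroup spanned by the unmoved generators. Conversely, $\phi_t$ fixes that subgroup pointwise. By~\cite{Br}, $\phi_t$ is therefore hyperbolic if $t\ge T_1$.

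If $A$ is a nontrivial periodic proper free factor, then $H_1(A;\mathbb Q)\to H_1(F;\mathbb Q)$ is not onto. Either alternative of Proposition~\ref{periodic} now gives a small periodic family. This family is inactive, so some generator is unmoved or unused, and $t<T_2$.

The range $t>n^6$ is covered by Proposition~\ref{long}, and the ``only if'' statements were noted in the introduction. This proves Theorem~\ref{A}. Theorem~\ref{B} follows from it, from \eqref{coupon} and from the above description of the periodic classes.
\end{proof}

For Theorem~\ref{C} we apply Corollary~\ref{iso} to conjugacy classes that need not be periodic.

\begin{prop}\label{flare}
There is $C=C(d)$ with the following property. Let $\tau_1,\dots,\tau_t$ be regular, with $t\ge Cn\log n$, and let $w_s=\tau_s(w_{s-1})\ne1$ for $s\in\mathbb Z$. Then for all integers $s$ and $u\ge Cn\log n$,
\[
\max\{||w_{s-u}||,||w_{s+u}||\}\ge\exp\Big(\frac u{Cn\log n}\Big)||w_s||.
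\]
\end{prop}

\begin{proof}
Put $L'=(R+1)L$, and take $C$ so large that $t,u\ge L'$. The graph $\Gamma_s$ is a circle with $V_s=||w_s||$ edges. All its vertices have degree two, so every $x_s$-edge causes a birth or a death at step $s$. We claim that
\begin{equation}\label{lower}
\Delta(r,r+L')\ge2^{-R-1}V_r\qquad\text{for all }r.
\end{equation}

Follow an unoriented edge of $\Gamma_r$ forward in time. Call a step \emph{relevant} if the followed edge is slid or deleted at that step. If the edge is deleted at a singular step, continue with the $x_s$-edge that caused this death. Stop at the first relevant step that is nonsingular.

Between consecutive relevant steps, the generator $g$ of the followed edge is not moved. By Lemma~\ref{sparse}(3), the next relevant step always comes within $L$ steps. The endpoints over $g$ of two consecutive relevant rungs are therefore equal or joined by a vertical edge. If both rungs are singular, that vertical edge lies in $B$, since otherwise it would be an ear. Thus all relevant steps before the stop have rungs in one component of $B$. Steps in $(r,r+L']$ have distinct rungs, and the component has fewer than $R$ edges. So we stop within $(r,r+L']$, after at most $R$ singular relevant steps.

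Associate to the original edge the birth or death at which we stop. Each birth or death involves at most two previously existing edges. Tracing one of these backwards gives a binary tree of depth at most $R$. Hence at most $2^{R+1}$ edges of $\Gamma_r$ lead to the same birth or death, which proves \eqref{lower}.

Put $\delta=2^{-R-1}/5$ and $\Sigma_k=\sum_{|j|<k}V_{s+jL'}$. By \eqref{lower} and Corollary~\ref{iso},
\[
V_{s-m}+V_{s+m}\ge\tfrac15\Delta(s-m,s+m)\ge\delta\Sigma_k\qquad\text{whenever }m\ge kL'.
\]
Taking $m=kL'$ gives $\Sigma_{k+1}\ge(1+\delta)\Sigma_k$. Taking $m=u$ and $k=\lfloor u/L'\rfloor$ then gives
\[
V_{s-u}+V_{s+u}\ge\delta(1+\delta)^{k-1}V_s.
\]
Since $L'=O(n\log n)$ and $\delta$ depends only on $d$, the result follows for large $C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
Enlarge $d$ so that it is an integer, $d\ge6$ and $2t\le n^d$. If $\{\alpha,\beta\}=\{\psi_i,\psi_i^{-1}\}$, apply Proposition~\ref{flare} to the moves of $\psi_i$, with $s=0$ and $u=t$. Otherwise $\beta\alpha^{-1}$ is a product of $2t$ independent uniform moves, because $\tau_{x,y}^{-1}=\tau_{x,y^{-1}}$. In this case apply the proposition to these $2t$ moves, with $w_0=\alpha(w)$ and $s=u=t$. We have used at most $4n^2$ sequences, and they are all regular with probability tending to $1$. This proves the inequality. Its factor exceeds $2$, so each $\psi_i$ is strictly hyperbolic.

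Let $\alpha_k\cdots\alpha_1$ be a nonempty reduced word in the $\psi_i^{\pm1}$. Choose $w\ne1$ such that $\alpha_1^{-1}(w)$ is a letter. Then $||\alpha_1^{-1}(w)||\le||w||$, so the inequality gives $||\alpha_1(w)||\ge2||w||$. Applying it in turn to the pairs $\alpha_j^{-1},\alpha_{j+1}$ shows that each further letter at least doubles the length. The word is therefore nontrivial in $Out(F)$.

Finally, every reduced word $v$ can be extended by one letter to a cyclically reduced word. So there is a constant $c$, depending on the $\psi_i$, such that
\[
\max\{|\alpha(v)|,|\beta(v)|\}\ge2|v|-c
\]
for all $v\in F$ and all distinct $\alpha,\beta$. This gives the flaring hypothesis of the Combination Theorem~\cite{BF} for the graph of groups with one vertex group $F$ and $n$ loops attached by the $\psi_i$; compare~\cite[Section~5]{BFH}. Its fundamental group, which is the extension in question, is therefore word-hyperbolic.
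\end{proof}

\begin{rem}
Theorems~\ref{B} and~\ref{C} show that strict hyperbolicity first appears after order $n\log n$ steps. We do not know whether it appears exactly at time $T_1$. Nor do we know the true growth rate of $\lambda_0(\phi_t)$. The expected length of $\phi_t^{\pm1}(a_1)$ is at most $(1+1/n)^t$, so the exponent in Theorem~\ref{C} is within a factor $O(\log n)$ of the best possible one.
\end{rem}

\end{document}
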